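\documentclass[10pt, oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, textwidth=16cm, textheight=24.5cm, centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defintro}{Definition}
\newtheorem*{quesintro}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Epimorphisms in varieties of groups]{Epimorphisms in varieties of groups and converses to the theorems of Neumann and McKay}
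\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P.~M.~Neumann proved that epimorphisms are surjective in every soluble variety of groups. We prove a converse for varieties of hyperabelian groups: such a variety is soluble if and only if epimorphisms are surjective in all of its subvarieties. In particular, there are non-surjective epimorphisms in a variety of $3$-Engel groups, and in a locally finite variety of $p$-groups for every prime $p$. We also prove the full converse of McKay's theorem on epimorphisms in product varieties, which answers a question asked by Magidin in 1998.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A homomorphism in a variety of groups $\V$ is an \emph{epimorphism} if it is right cancellable in $\V$. This depends only on its image, and so it is really a condition on subgroups:

\begin{defintro}[Definition~\ref{defi:epic}]
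A subgroup $H$ of a group $G \in \V$ is \emph{$\V$-epic} if any two homomorphisms from $G$ to a group in $\V$ that agree on $H$ are equal. The variety $\V$ \emph{has surjective epimorphisms} if no group in $\V$ has a proper $\V$-epic subgroup.
\end{defintro}

The variety of all groups has surjective epimorphisms, and by a theorem of P.~M.~Neumann \cite{Neu67} so does every soluble variety. On the other hand, the same paper contains an example of B.~H.~Neumann showing that $A_4$ is epic in $A_5$ in the variety generated by $A_5$. Magidin \cite{MagS} extended this example to varieties generated by other finite simple groups.

As far as we know, every variety previously shown to have a non-surjective epimorphism contains a finite non-abelian simple group. This leaves a gap, since there are insoluble varieties in which every finitely generated group is nilpotent \cite{BM71, Raz71}. No finitely generated group in such a variety has a proper epic subgroup, so one might expect Neumann's theorem to extend to them. Our first result shows that it does not. Recall that a group is \emph{hyperabelian} if each of its non-trivial quotients has a non-trivial abelian normal subgroup.

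\begin{thmintro}[Theorem~\ref{thm:main}]
Let $\V$ be a variety of hyperabelian groups. Then every subvariety of $\V$ has surjective epimorphisms if and only if $\V$ is soluble.
\end{thmintro}

In Section~\ref{sec:examples} we apply this to some explicit varieties, with the following outcome:

\begin{thmintro}[Corollaries~\ref{coro:pgroups} and \ref{coro:engel}]
For every prime $p$ there is a locally finite variety of $p$-groups with a non-surjective epimorphism. There is also a variety of $3$-Engel groups with a non-surjective epimorphism.
\end{thmintro}

Let us describe the mechanism. In a nilpotent group of class two we have $[x^n,y]=[x,y^n]$. Thus two homomorphisms into such a group that agree on $x^n$ and $y^n$ also agree on $[x^n,y]$, because we can pass from one homomorphism to the other one argument at a time. This observation is used in \cite{MagN}, and is a version of Isbell's zigzags \cite{Isb66}. To obtain an epimorphism, $x$ and $y$ must themselves be elements of this kind, and so on forever. In a soluble group this process ends at the identity.

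We therefore work in a minimal insoluble variety. On suitable elements with abelian normal closure, commutators behave exactly as Lie brackets, and they satisfy some multilinear identity. We cut an identity of least degree into two pieces, according to whether one of its variables stands next to $x$ or next to $y$. This gives a substitute for the law above, and the minimality of the variety ensures that it can be iterated indefinitely.

The other general result on the subject concerns products. For varieties $\N$ and $\Q$, let $\N\Q$ be the variety of extensions of a group in $\N$ by a group in $\Q$. McKay \cite{McK69} proved that if $\N$ is non-trivial and has surjective epimorphisms, then so does $\N\Q$. Magidin \cite[Section~3]{MagP} asked whether the converse holds for every $\Q$ other than the variety of all groups. He proved it in two cases:
\begin{enumerate}
\item when some finite simple group has a proper $\N$-epic subgroup;
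\item when some finite group has one, and $\Q$ is a product of nilpotent varieties that each contain $\mathbb{Z}$.
\end{enumerate}
Without the finiteness assumption he left the question open even for these $\Q$. We answer it in general.

\begin{thmintro}[Theorem~\ref{thm:product}]
Let $\N$ be a non-trivial variety, and let $\Q$ be a variety other than that of all groups. Then $\N\Q$ has surjective epimorphisms if and only if $\N$ does.
\end{thmintro}

We do not know whether the hyperabelian hypothesis can be removed from the first theorem. It is used only to find one non-trivial abelian normal subgroup in a relatively free group. In particular we leave the following open.

\begin{quesintro}
Does every insoluble locally finite variety have a subvariety with a non-surjective epimorphism?
\end{quesintro}

\section{Recollections}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. Longer commutators and Lie brackets are left-normed. The normal closure of an element $x$ is denoted by $\ncl{x}$. We will often use that an iterated commutator with two entries in the same abelian normal subgroup is trivial. A general reference for varieties of groups is \cite{HN67}.

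\subsection{Epic subgroups}

\begin{defi}\label{defi:epic}
Let $\V$ be a variety and $G \in \V$. A subgroup $H \leq G$ is \emph{$\V$-epic} if for all $K \in \V$, any two homomorphisms $\phi,\psi \colon G \to K$ that agree on $H$ are equal. We say that $\V$ \emph{has surjective epimorphisms} if this only happens when $H=G$.
\end{defi}

The next two lemmas are standard, see \cite{MagP}. We include their short proofs.

\begin{lemm}\label{lemm:derived}
If $H \leq G$ is $\V$-epic then $G=HG'$.
\end{lemm}
\begin{proof}
The quotient map $G \to G/HG'$ agrees on $H$ with the trivial homomorphism.
\end{proof}

\begin{lemm}\label{lemm:preimage}
Let $\pi \colon P \to G$ be a surjective homomorphism in $\V$. If $H \leq G$ is $\V$-epic then so is $\pi^{-1}(H) \leq P$.
\end{lemm}
\begin{proof}
Assume that $\phi,\psi \colon P \to K \in \V$ agree on $\pi^{-1}(H)$. Let $E \leq K \times K$ be generated by the images of $(\phi,\phi)$ and $(\phi,\psi)$. Both of these maps send $\ker \pi$ onto $Z=\{(\phi(z),\phi(z)) \mid z \in \ker\pi\}$, so $Z$ is normal in $E$. The two induced maps $G \to E/Z$ agree on $H$, and are therefore equal. Thus $(1,\phi(x)^{-1}\psi(x)) \in Z$ for all $x \in P$. Since $Z$ lies in the diagonal, $\phi=\psi$.
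\end{proof}

\subsection{Products of varieties}

For a variety $\Q$ and a group $K$, the \emph{verbal subgroup} $\Q(K)$ is the smallest normal subgroup of $K$ whose quotient lies in $\Q$. Any homomorphism $K \to E$ sends $\Q(K)$ into $\Q(E)$, and $K$ belongs to the product $\N\Q$ if and only if $\Q(K) \in \N$. We call a variety \emph{non-trivial} if it contains a non-trivial group, \emph{proper} if it is not the variety of all groups, and \emph{soluble} if its groups have bounded derived length.

\begin{thm}[P.~M.~Neumann \cite{Neu67}]\label{thm:neumann}
Every soluble variety has surjective epimorphisms.
\end{thm}

\begin{thm}[McKay \cite{McK69}]\label{thm:mckay}
Let $\N$ and $\Q$ be non-trivial proper varieties. If $\N$ has surjective epimorphisms then so does $\N\Q$.
\end{thm}

Proofs of both theorems can also be found in \cite[Sections~2 and 3]{MagP}. We will need one more classical fact.

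\begin{lemm}\label{lemm:pgroups}
Let $p$ be a prime. A proper variety does not contain all finite $p$-groups.
\end{lemm}
\begin{proof}
Free groups are residually finite $p$-groups.
\end{proof}

\subsection{Minimal insoluble varieties}

\begin{defi}
A variety is \emph{minimal insoluble} if it is not soluble, but every strictly smaller variety is.
\end{defi}

\begin{lemm}\label{lemm:zorn}
Every insoluble variety contains a minimal insoluble variety.
\end{lemm}
\begin{proof}
Each law of the intersection of a chain of varieties is a law of some member of the chain. Having derived length at most $d$ is a single law, so the intersection of a chain of insoluble varieties is insoluble. Now apply Zorn's lemma.
\end{proof}

Let $F$ be the free group of countably infinite rank in a variety $\V$. We refer to its elements as \emph{words} and to its free generators as \emph{variables}. A \emph{value} of a word in $K \in \V$ is its image under a homomorphism $F \to K$. Words are \emph{disjoint} if they can be written in pairwise disjoint sets of variables, and a \emph{copy} of a word is obtained by renaming its variables injectively.

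\begin{lemm}\label{lemm:prime}
Let $\V$ be minimal insoluble. If $u,v \in F$ are disjoint and non-trivial then $[u,v] \neq 1$.
\end{lemm}
\begin{proof}
The law $u=1$ defines a strictly smaller variety, which is soluble, and so does the law $v=1$. Hence some term $F^{(d)}$ of the derived series lies both in the subgroup generated by the values of $u$ and in the subgroup generated by the values of $v$. If $[u,v]=1$, then by disjointness every value of $u$ commutes with every value of $v$. Then $F^{(d+1)}=1$, and $\V$ would be soluble.
\end{proof}

\section{Small words and zigzags}\label{sec:small}

Throughout this section and the next we fix a minimal insoluble variety $\V$, with free group $F$ as above, and we assume that $F$ has a non-trivial abelian normal subgroup.

\subsection{First definitions}

We first explain how to evaluate Lie polynomials on elements with abelian normal closure. This passage between groups and multilinear Lie identities is familiar from Razmyslov's construction of insoluble groups of prime exponent \cite{Raz71}.

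A \emph{multilinear Lie polynomial} $f(X_1,\dots,X_n)$ is an element of the free Lie ring which is an integer combination of monomials that contain each $X_i$ exactly once. Let $A_1,\dots,A_n$ be abelian normal subgroups of a group, and let $a_i \in A_i$. Reading brackets as commutators and sums as products, we obtain an element $f(a_1,\dots,a_n)$ of $A_1 \cap \dots \cap A_n$.

\begin{lemm}\label{lemm:lie}
The element $f(a_1,\dots,a_n)$ does not depend on how $f$ is written as a combination of monomials. As a function of each $a_i \in A_i$ it is a homomorphism.
\end{lemm}
\begin{proof}
For non-empty $S \subset \{1,\dots,n\}$ let $A_S=\bigcap_{i \in S}A_i$. The commutator gives maps $A_S \times A_T \to A_{S \cup T}$, and it suffices to show that these make $\bigoplus_S A_S$ a Lie ring.

Let $a,a' \in A_S$, $b \in A_T$ and $c \in A_U$. As $[a,b]$ lies in $A_S$ it commutes with $a'$, so that $[aa',b]=[a,b]^{a'}[a',b]=[a,b][a',b]$. We also have $[b,a]=[a,b]^{-1}$ and $[a,a]=1$, so the bracket is biadditive and alternating. The Hall--Witt identity reads
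\[
[[a,b],c^a]\,[[c,a],b^c]\,[[b,c],a^b]=1.
\]
Here $c^a=c[c,a]$, and $[c,a]$ commutes with $[a,b]$ because both lie in $A_S$. Thus $[[a,b],c^a]=[[a,b],c]$. The other two factors simplify in the same way, and we obtain the Jacobi identity.
\end{proof}

Having abelian normal closure is not preserved by homomorphisms into larger groups. To deal with this we use elements for which the property is enforced by a law.

\begin{defi}
A word $u \in F$ is \emph{small} if $u \neq 1$ and $\ncl{u}$ is abelian. For a small word $u$, an element of a group $K \in \V$ is \emph{$u$-small} if it lies in the normal closure of a single value of $u$.
\end{defi}

Small words exist by our standing assumption. If $u$ is small and $y$ is a new variable, then $[u,u^y]=1$ is a law of $\V$. Hence $u$-small elements have abelian normal closure. Moreover, every homomorphism in $\V$ sends $u$-small elements to $u$-small elements.

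\begin{defi}
A multilinear Lie polynomial $f(X_1,\dots,X_n)$ is a \emph{small identity} if $f(u_1,\dots,u_n)=1$ for some disjoint small words $u_1,\dots,u_n$.
\end{defi}

\begin{lemm}\label{lemm:small}\leavevmode
\begin{enumerate}
\item Given finitely many small identities, there is a small word $u$ such that all of them vanish on all tuples of $u$-small elements, in every group of $\V$.
\item If $f$ is not a small identity and $Y$ is a new variable, then $[Y,f]$ is not a small identity.
\item There is a prime $p$ which divides every integer $c$ such that $cX$ is a small identity.
\end{enumerate}
\end{lemm}
\begin{proof}
Assume that $f(u_1,\dots,u_n)=1$ with the $u_i$ small and disjoint. Then $f(a_1,\dots,a_n)=1$ whenever each $a_i$ is a value of $u_i$. Conjugates of values are values, so by Lemma~\ref{lemm:lie} the same holds whenever each $a_i$ is $u_i$-small. Let $u$ be the left-normed commutator of disjoint copies of all the words $u_i$, for all the given identities. It is non-trivial by Lemma~\ref{lemm:prime}, and hence small. Every $u$-small element is $u_i$-small for each $i$, which proves (1).

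Part (2) follows directly from Lemma~\ref{lemm:prime}. For (3), if $cX$ and $c'X$ are small identities, then by (1) there is a small word $u$ with $u^c=u^{c'}=1$. So the integers in question form a subgroup of $\mathbb{Z}$. This subgroup does not contain $1$, as small words are non-trivial.
\end{proof}

We fix a prime $p$ as in Lemma~\ref{lemm:small}(3). For a sequence of indices $\alpha=(i_1,\dots,i_k)$ we abbreviate $[X,Z_{i_1},\dots,Z_{i_k}]$ to $[X,Z_\alpha]$, which is $X$ when $\alpha$ is empty. We use the same notation in groups.

\begin{prop}\label{prop:identity}
For some $n \geq 0$ there is a small identity
\begin{equation}\label{eq:identity}
f=\sum_{\sigma}c_\sigma[X_0,Z_\sigma],
\end{equation}
where $\sigma$ runs over the orderings of $\{1,\dots,n\}$, and some $c_\sigma$ is not divisible by $p$.
\end{prop}
\begin{proof}
Assume for a contradiction that there is none. Fix $n$, and choose disjoint small words $u_0,\dots,u_n$. For a sequence $\omega$ in $\{1,\dots,n\}$ set $e_\omega=[u_0,u_\omega]$. These elements lie in the abelian group $\ncl{u_0}$, which we write additively, and $e_\omega=0$ if $\omega$ has a repeated entry. Let $A$ be the subgroup that they generate. Conjugation by $u_i^{\pm1}$ sends $e_\omega$ to $e_\omega \pm e_{\omega i}$, so $A$ is a module for $P=\langle u_1,\dots,u_n\rangle$.

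Consider a relation $\sum_\omega c_\omega e_\omega=0$, indexed by the sequences without repetition. For $S \subset \{1,\dots,n\}$, we can send the variables of the $u_i$ with $i \in \{1,\dots,n\} \setminus S$ to $1$. This shows that the terms whose entries lie in $S$ sum to zero. By induction on $S$, so do the terms in which $\omega$ is an ordering of $S$. Each of these sums gives a small identity of the form \eqref{eq:identity}, so every $c_\omega$ is divisible by $p$. Therefore the $e_\omega$ without repetition form a basis of $A/pA$.

The basis elements for which $\omega$ is not of the form $(1,2,\dots,k)$, with $0 \leq k \leq n$, span a submodule. On the quotient the $u_i$ act as the $n$ standard generators of the unitriangular group $\mathrm{UT}_{n+1}(\mathbb{F}_p)$. Thus $\V$ contains these groups for all $n$, and with them all finite $p$-groups. By Lemma~\ref{lemm:pgroups} the group $F$ is absolutely free, which is impossible as it has a non-trivial abelian normal subgroup.
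\end{proof}

\subsection{Existence of zigzags}

We can now construct our substitute for the law $[x^n,y]=[x,y^n]$. The variable $Z_1$ below plays the role of the exponent.

\begin{defi}\label{defi:zigzag}
A \emph{zigzag} is a pair $(W_0,W_1)$ of multilinear Lie polynomials in variables $X_0,X_1,Z_1,\dots,Z_m$, with $m \geq 1$, such that:
\begin{enumerate}
\item For $i=0,1$, the polynomial $W_i$ is an integer combination of monomials $[[X_0,Z_{\alpha_0}],[X_1,Z_{\alpha_1}]]$ in which the index $1$ occurs in $\alpha_i$.
\item The difference $W_1-W_0$ is a small identity.
\item The polynomial $W_1$ is not a small identity.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:zigzag}
There exists a zigzag.
\end{prop}
\begin{proof}
Choose $f$ as in Proposition~\ref{prop:identity} with $n$ minimal. By the choice of $p$ we have $n \geq 1$. After renumbering, we can assume that $p \nmid c_\sigma$ for some $\sigma$ that begins with $n$. Set $m=n-1$ and $X_1=Z_n$.

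Write an ordering as $\sigma=(\alpha,n,\beta)$. Bracketing with a variable is a derivation, so
\[
[X_0,Z_\sigma]=\sum_{(\beta_0,\beta_1)}[[X_0,Z_{(\alpha,\beta_0)}],[X_1,Z_{\beta_1}]],
\]
where the sum is over all ways to split $\beta$ into two complementary subsequences. Substituting this in \eqref{eq:identity} writes $f$ as a combination of monomials $[[X_0,Z_{\alpha_0}],[X_1,Z_{\alpha_1}]]$. For $0 \leq j \leq m$, let $f_j$ be the sum of those terms in which none of $1,\dots,j$ occurs in $\alpha_0$.

Then $f_0=f$ is a small identity. The terms of $f_m$ are those where $\alpha$ and $\beta_0$ are both empty, so
\[
f_m=[X_0,g] \quad\text{with}\quad g=\sum_\beta c_{(n,\beta)}[X_1,Z_\beta],
\]
where $\beta$ runs over the orderings of $\{1,\dots,m\}$. By minimality of $n$ the polynomial $g$ is not a small identity, and by Lemma~\ref{lemm:small}(2) neither is $f_m$.

Let $j \geq 1$ be minimal such that $f_j$ is not a small identity, and set $W_1=f_j$ and $W_0=f_j-f_{j-1}$. The index $j$ occurs in $\alpha_1$ in every term of $W_1$, and in $\alpha_0$ in every term of $W_0$. Finally, $W_1-W_0=f_{j-1}$ is a small identity. Exchanging the names of $Z_1$ and $Z_j$ gives a zigzag.
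\end{proof}

\section{Zigzags give non-surjective epimorphisms}\label{sec:epi}

We keep the assumptions of Section~\ref{sec:small}. By placing a zigzag at each vertex of the infinite binary tree we will construct groups $H \leq G$ in $\V$, and prove two facts about them:
\begin{enumerate}
\item The subgroup $H$ is $\V$-epic (Proposition~\ref{prop:epic}).
\item The subgroup $H$ is proper (Proposition~\ref{prop:proper}).
\end{enumerate}
Building an epimorphism from an infinite supply of zigzags is a well-known technique for semigroups, see \cite{Isb66, Hig84}.

\subsection{The construction}

Fix a zigzag $(W_0,W_1)$. Write each $W_i$ as in Definition~\ref{defi:zigzag}(1) and order its terms, so that it becomes a group word. By Lemma~\ref{lemm:small}(1) there is a small word $u$ such that
\begin{equation}\label{eq:law}
W_0(a_0,a_1,b_1,\dots,b_m)=W_1(a_0,a_1,b_1,\dots,b_m)
\end{equation}
for all $u$-small elements $a_0,a_1,b_1,\dots,b_m$ of any group in $\V$.

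\begin{constr}\label{constr:main}
A \emph{vertex} is a finite binary string $w$. Its length is $|w|$, its children are $w0$ and $w1$, and the root is the empty string $\varnothing$. For each vertex $w$ take a generator $x_w$, and a finite set of further generators $C_w$, large enough to write down $m$ disjoint copies $z_{w,1},\dots,z_{w,m}$ of $u$. Let $G$ be the group presented in $\V$ by all these generators and the relations
\begin{equation}\label{eq:relation}
x_w=W_1(x_{w0},x_{w1},z_{w,1},\dots,z_{w,m}).
\end{equation}
Let $H \leq G$ be generated by all the sets $C_w$, and all the elements
\begin{equation}\label{eq:gens}
[x_{wi},z_{w,\alpha}],
\end{equation}
where $w$ is a vertex, $i \in \{0,1\}$, and $\alpha$ is a sequence in $\{1,\dots,m\}$ that contains the index $1$.
\end{constr}

\begin{prop}\label{prop:epic}
The subgroup $H \leq G$ is $\V$-epic.
\end{prop}
\begin{proof}
Assume that $\phi,\psi \colon G \to K \in \V$ agree on $H$. As $H$ contains the sets $C_w$, it is enough to show that $\phi(x_w)=\psi(x_w)$ for each vertex $w$. Write
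\[
a_i=\phi(x_{wi}),\qquad a_i'=\psi(x_{wi}),\qquad b_j=\phi(z_{w,j})=\psi(z_{w,j}),
\]
and let $b=(b_1,\dots,b_m)$. By \eqref{eq:relation} each generator $x_v$ lies in $\ncl{z_{v,1}}$, so all of these elements of $K$ are $u$-small.

Since $\phi$ and $\psi$ agree on \eqref{eq:gens}, we have $[a_i,b_\alpha]=[a_i',b_\alpha]$ whenever $\alpha$ contains $1$. By Definition~\ref{defi:zigzag}(1) we can therefore replace $a_i$ by $a_i'$ in $W_i$ without changing its value. Combining this with \eqref{eq:law} yields
\begin{align*}
\phi(x_w)=W_1(a_0,a_1,b)&=W_1(a_0,a_1',b)=W_0(a_0,a_1',b)\\
&=W_0(a_0',a_1',b)=W_1(a_0',a_1',b)=\psi(x_w).\qedhere
\end{align*}
\end{proof}

\subsection{The subgroup is proper}

The idea is that to assemble $x_\varnothing$ from the elements \eqref{eq:gens}, one has to use both children of some vertex $w$. This uses $z_{w,1}$ twice, and the resulting commutator is trivial.

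\begin{prop}\label{prop:proper}
The element $x_\varnothing$ does not belong to $H$.
\end{prop}
\begin{proof}
Assume for a contradiction that $x_\varnothing \in H$. We first move to the free group $F$.

Let $G_N$ be free in $\V$ on the sets $C_w$ with $|w|<N$ and the generators $x_w$ with $|w|=N$. Define $x_w \in G_N$ for $|w|<N$ by \eqref{eq:relation}. The same relations give maps $G_N \to G_{N+1}$ with direct limit $G$. So for some $N \geq 1$, the element $x_\varnothing \in G_N$ lies in the subgroup generated by the $C_w$ and the elements \eqref{eq:gens}, for $|w|<N$.

Let $\Omega$ be the set of vertices of length $N$, which we call \emph{leaves}. Map $G_N$ to $F$ by sending the elements of the $C_w$ to distinct variables, and the $x_\ell$ with $\ell \in \Omega$ to disjoint copies of $u$ in further variables. We work in $F$ from now on, and keep the same notation for the images.

Each $x_w$ with $|w| \leq N$ is a small word. Indeed, this holds for leaves. If it holds for the children of $w$, then the arguments in \eqref{eq:relation} are disjoint small words. Thus $x_w \neq 1$ by Definition~\ref{defi:zigzag}(3), and $x_w$ is small as it lies in $\ncl{z_{w,1}}$. In particular
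\begin{equation}\label{eq:nontrivial}
x_\varnothing \neq 1.
\end{equation}

For a vertex $v$ with $|v| \leq N$, let $\Omega_v$ be the set of leaves that begin with $v$. Then $x_v \in \ncl{x_\ell}$ for every $\ell \in \Omega_v$. For $S \subset \Omega$, let $\pi_S$ be the endomorphism of $F$ that sends the variables of the $x_\ell$ with $\ell \notin S$ to $1$, and fixes all other variables. It fixes the subgroup $C$ generated by the $C_w$ pointwise. It fixes $x_v$ if $\Omega_v \subset S$, and sends $x_v$ to $1$ otherwise.

By an \emph{atom of type $wi$} we mean a $C$-conjugate of an element \eqref{eq:gens} or of its inverse, where $|w|<N$. The subgroup $J$ generated by all atoms is normalized by $C$, and by assumption $x_\varnothing \in JC$. As $\pi_\varnothing$ kills $J$ and $x_\varnothing$ and fixes $C$, in fact $x_\varnothing \in J$.

Now consider iterated commutators of atoms, with any bracketing, including the atoms themselves. Define the \emph{support} of such a commutator to be the union of the sets $\Omega_v$, where $v$ runs over the types of its entries. We make three observations.
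\begin{enumerate}
\item[(a)] The map $\pi_S$ fixes the commutator if its support lies in $S$, and kills it otherwise. This follows from the corresponding statement for the $x_v$.
\item[(b)] If two entries have types $v$ and $v'$ with $\Omega_v \cap \Omega_{v'} \neq \varnothing$, then the commutator is trivial. Indeed, both entries lie in the abelian normal subgroup $\ncl{x_\ell}$ for some leaf $\ell$.
\item[(c)] If the support is all of $\Omega$, then the commutator is trivial.
\end{enumerate}
To prove (c), we can assume by (b) that the sets $\Omega_v$ of the entries partition $\Omega$. Let $wi$ be a longest type that occurs, and let $wi'$ be the other child of $w$. A leaf that begins with $wi'$ lies in $\Omega_v$ for some occurring type $v$. Since $|v| \leq |wi'|$, the string $v$ is an initial segment of $wi'$. It is not an initial segment of $w$, as then $\Omega_v$ would meet $\Omega_{wi}$. Hence $v=wi'$. The entries of types $wi$ and $wi'$ both lie in the abelian normal subgroup $\ncl{z_{w,1}}$, which proves (c).

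For $k \geq 1$, let $J_k$ be generated by the commutators whose support has at least $k$ elements. These subgroups are normal in $J$, with $J_1=J$, and $J_{|\Omega|}=1$ by (c). By (b), the commutator of two of the generators of $J_k$ is either trivial or has a support with at least $2k$ elements. Thus $J_k/J_{k+1}$ is abelian.

Assume that $x_\varnothing \in J_k$ with $k<|\Omega|$. We can then write
\[
x_\varnothing=\Bigl(\prod_{|S|=k}y_S\Bigr)\,y,
\]
where $y \in J_{k+1}$, and $y_S$ lies in the subgroup generated by the commutators with support $S$. By (a) we have $y_S=\pi_S(x_\varnothing)$, and this is trivial because $S \neq \Omega$. Hence $x_\varnothing \in J_{k+1}$. By induction $x_\varnothing \in J_{|\Omega|}=1$, which contradicts \eqref{eq:nontrivial}.
\end{proof}

We now drop the standing assumptions and collect what we have proved.

\begin{thm}\label{thm:minimal}
Let $\V$ be a minimal insoluble variety whose free group of countably infinite rank has a non-trivial abelian normal subgroup. Then some countable group in $\V$ has a proper $\V$-epic subgroup.
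\end{thm}
\begin{proof}
By Proposition~\ref{prop:zigzag} there is a zigzag, so we can carry out Construction~\ref{constr:main}. Now apply Propositions~\ref{prop:epic} and \ref{prop:proper}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\V$ be a variety of hyperabelian groups. Then every subvariety of $\V$ has surjective epimorphisms if and only if $\V$ is soluble.
\end{thm}
\begin{proof}
If $\V$ is soluble, then Theorem~\ref{thm:neumann} applies to all of its subvarieties. Otherwise $\V$ contains a minimal insoluble variety by Lemma~\ref{lemm:zorn}. The free group of countably infinite rank of that variety is a non-trivial group in $\V$, so it has a non-trivial abelian normal subgroup, and Theorem~\ref{thm:minimal} applies.
\end{proof}

\section{Epimorphisms pass to product varieties}\label{sec:products}

In this section we answer Magidin's question. We write $G \wr B=G^{(B)} \rtimes B$ for the restricted wreath product, where $G^{(B)}$ is the group of finitely supported functions $B \to G$. We identify $G$ with the functions supported at $1 \in B$.

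As in \cite{MagP}, we pass from $H \leq G$ to $H \wr B \leq G \wr B$, and the choice of $B$ comes from the following lemma, which is used in \cite[Section~5]{MagP} for finite simple $G$.

\begin{lemm}\label{lemm:Bp}
Let $\Q$ be a proper variety and $p$ a prime. Then there is a finite $p$-group $B_p \in \Q$ with $C_p \wr B_p \notin \Q$.
\end{lemm}
\begin{proof}
By Lemma~\ref{lemm:pgroups} we can choose a finite $p$-group $E \notin \Q$ of least order. Let $B_p$ be its quotient by a central subgroup of order $p$. Then $B_p \in \Q$, and $E$ embeds in $C_p \wr B_p$ by the Kaloujnine--Krasner embedding theorem.
\end{proof}

For general $G$, the verbal subgroup $\Q(G \wr B)$ can be smaller than $G^{(B)}$, and it need not contain $G$. We get around this by finding a subgroup of it that maps onto $G$, with kernel inside $H \wr B$.

\begin{prop}\label{prop:wreath}
Let $\Q$ be a proper variety and let $H \leq G$ be $\N$-epic. Then there is a group $B \in \Q$ such that $H \wr B \leq G \wr B$ is $\N\Q$-epic. If $G$ is finite then $B$ can be chosen to be finite.
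\end{prop}
\begin{proof}
Let $B$ be the restricted direct product of the groups $B_p$ of Lemma~\ref{lemm:Bp}, over the primes $p$ for which $C_p$ is a section of $G$. Then $B \in \Q$, and $B$ is finite if $G$ is. The group $K=G \wr B$ belongs to $\N\Q$, and $M=\Q(K)$ is contained in $G^{(B)}$.

We claim that evaluation at $1 \in B$ maps $M$ onto $G$. Its image is a normal subgroup $G_1$ of $G$. As $M$ is normalized by $B$, we have $M \leq G_1^{(B)}$, and so $(G/G_1) \wr B \in \Q$. If $G/G_1$ were non-trivial, it would have a section $C_p$. Then $C_p \wr B_p$ would be a section of $(G/G_1) \wr B$, contrary to the choice of $B_p$. This proves the claim.

For $\theta \in M$ and $x \in G$ we have $[\theta(1),x]=[\theta,x] \in M$. By the claim $G' \leq M$, and hence $(G')^{(B)} \leq M$. Now consider the subgroup
\[
P=\{\theta \in M \mid \theta(b) \in H \text{ for all } b \neq 1\},
\]
which belongs to $\N$ and contains $G'$. We have $G=HG'$ by Lemma~\ref{lemm:derived}. So any element of $M$ can be moved into $P$, without changing its value at $1$, by multiplying it by an element of $(G')^{(B)}$. Therefore evaluation at $1$ is a surjection $\pi \colon P \to G$. By Lemma~\ref{lemm:preimage}, the subgroup $\pi^{-1}(H)=P \cap H^{(B)}$ is $\N$-epic in $P$.

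Finally, assume that $\phi,\psi \colon K \to E \in \N\Q$ agree on $H \wr B$. They map $P \leq \Q(K)$ into $\Q(E) \in \N$ and agree on $\pi^{-1}(H)$, so they agree on $P$. Thus they agree on $G'$, on $H$ and on $B$, and these subgroups generate $K$.
\end{proof}

\begin{thm}\label{thm:product}
Let $\N$ be a non-trivial variety and $\Q$ a proper variety. Then $\N\Q$ has surjective epimorphisms if and only if $\N$ does.
\end{thm}
\begin{proof}
If $\Q$ is trivial or $\N$ is the variety of all groups, then $\N\Q=\N$. Otherwise, one implication is Theorem~\ref{thm:mckay}. The other follows from Proposition~\ref{prop:wreath}, as $H \wr B \neq G \wr B$ whenever $H \neq G$.
\end{proof}

\begin{rem}
Every non-trivial proper variety is uniquely a product $\V_1 \cdots \V_r$ of indecomposable varieties \cite[Chapter~2]{HN67}. By Theorem~\ref{thm:product}, whether it has surjective epimorphisms depends only on $\V_1$.
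\end{rem}

\section{Examples}\label{sec:examples}

We now apply the above to explicit varieties. If the normal closure of each element is nilpotent in every group of a variety, then that variety consists of hyperabelian groups. Indeed, the centre of a non-trivial nilpotent normal subgroup is a non-trivial abelian normal subgroup.

\subsection{Varieties of $p$-groups}

\begin{ex}\label{ex:congruence}
Let $p$ be a prime, let $R=\mathbb{F}_p[t_1,t_2,\dots]/(t_1^2,t_2^2,\dots)$, and let $I$ be the ideal generated by the $t_i$. Every $r \in I$ satisfies $r^p=0$. Consider the congruence subgroup $\Gamma=1+M_3(I)$ of $\mathrm{GL}_3(R)$.

For $x \in \Gamma$, the nine entries of $x-1$ generate an ideal $J$ with $J^{c+1}=0$, where $c=9(p-1)$. The normal closure of $x$ lies in $1+M_3(J)$, which is nilpotent of class at most $c$. So $\Gamma$ satisfies the laws
\[
[x^{y_1},\dots,x^{y_{c+1}}]=1 \quad\text{and}\quad x^q=1,
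\]
where $q$ is any power of $p$ greater than $c$. In the variety generated by $\Gamma$, the first law makes the normal closure of each element nilpotent. Its groups are therefore hyperabelian, and they are locally nilpotent by Fitting's theorem. By the second law they are locally finite $p$-groups.

On the other hand, $[1+aE_{ij},1+bE_{jk}]=1+abE_{ik}$ for distinct $i,j,k$. By induction, $\Gamma^{(d)}$ contains every elementary matrix whose off-diagonal entry is a product of $2^d$ distinct variables. Thus $\Gamma$ is not soluble.
\end{ex}

\begin{coro}\label{coro:pgroups}
For every prime $p$ there is a locally finite variety of $p$-groups with a non-surjective epimorphism. In fact, every locally finite variety of $p$-groups is contained in such a variety.
\end{coro}
\begin{proof}
By Theorem~\ref{thm:main}, the variety of Example~\ref{ex:congruence} has a subvariety $\N$ with a non-surjective epimorphism. If $\Q$ is a locally finite variety of $p$-groups then so is $\N\Q$, because local finiteness is preserved by extensions. This product contains $\Q$, and it has a non-surjective epimorphism by Theorem~\ref{thm:product}.
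\end{proof}

\begin{rem}
A variety has the \emph{weak epimorphism surjectivity property} if the epimorphisms between its finitely generated members are surjective. This is known to be strictly weaker than having surjective epimorphisms for varieties of Heyting algebras \cite{BMR17} and of commutative monoids \cite{CKM26}. Corollary~\ref{coro:pgroups} shows the same for varieties of groups. Indeed, in a nilpotent group $G=HG'$ forces $G=H$, so every locally nilpotent variety has the weak property by Lemma~\ref{lemm:derived}.
\end{rem}

\subsection{Engel varieties}

A group is \emph{$n$-Engel} if it satisfies the law $[x,y,\dots,y]=1$ with $n$ entries equal to $y$. The $2$-Engel groups are nilpotent of class at most three, so every variety of them has surjective epimorphisms by Theorem~\ref{thm:neumann}. This already fails for the next value of $n$.

\begin{coro}\label{coro:engel}
There is a variety of $3$-Engel groups with a non-surjective epimorphism.
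\end{coro}
\begin{proof}
Kappe and Kappe \cite{KK72} proved that in a $3$-Engel group the normal closure of each element is nilpotent of class at most two. Thus the variety of $3$-Engel groups consists of hyperabelian groups. It contains an insoluble group by a theorem of Bachmuth and Mochizuki \cite{BM71}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
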